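\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zet}{\mathbb{Z}}
\newcommand{\st}{{\ast}}
\newcommand{\nicei}{\mathcal{I}}

\begin{document}
\title{Hard squares on even cylinders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Witten index of the hard squares model on cylinders of fixed even circumference. Adamaszek proved that its generating function is rational, with poles only at roots of unity. We give a short proof, in which the transfer operator acts on words in three letters by permuting the letters cyclically. The same description also proves his conjecture on necklaces and gives an explicit denominator.
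\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

Fendley, Schoutens and van Eerten \cite{Fen} discovered that massive cancellations take place in the hard squares model at activity $-1$. Their observations led to a series of combinatorial papers, among them \cite{JonRhombus,BLN,Thapper,JonCylinder,Ada}. The purpose of this note is to simplify the proof of the main result of \cite{Ada}.

A state of the hard-core model on a graph $G$ is an \emph{independent set}, that is, a set of pairwise non-adjacent vertices. The \emph{Witten index} of $G$ is
$$Z(G)=\sum_{A\ \mathrm{independent}}(-1)^{|A|}=1-\chi(\mathrm{Ind}(G)),$$
where $\mathrm{Ind}(G)$ is the simplicial complex of independent sets. We write $P_m\times C_n$ for the cylindrical grid, the Cartesian product of a path on $m$ vertices and a cycle on $n$ vertices. Here $P_0$ is empty and $C_2$ is a single edge. Set
$$f_n(t)=\sum_{m\geq 0} Z(P_m\times C_n)\,t^m.$$
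For odd $n$ these series were determined by Jonsson \cite{JonCylinder}, building on work of Thapper \cite{Thapper}. For even $n$ Adamaszek proved the following.

\begin{theorem}[{\cite[Theorem 1.3]{Ada}}]
\label{thm:main}
For every even $n\geq 2$ the series $f_n(t)$ is a rational function whose poles are all roots of unity.
\end{theorem}

We know of two earlier proofs. The one in \cite{Ada} applies three operations to two-row \emph{patterns}. It singles out the \emph{proper} patterns by a list of five conditions, and checks case by case that the operations preserve those conditions and do not increase a certain invariant $\mu$. Alternatively, by formula \eqref{eq:transfer} below, the result follows from Jonsson's theorem \cite{JonRhombus} that all eigenvalues of the transfer matrix are roots of unity. That theorem rests on a long analysis of periodic rhombus tilings.

Our proof uses no result of either paper. It keeps the outline of Adamaszek's argument, namely a recursion which is triangular with respect to a bounded invariant, and our index $k$ plays the role of his $\mu$. The simplification comes from the choice of states. These are words in the letters $0,1,\st$, on which the transfer operator acts by the substitution $0\mapsto\st\mapsto1\mapsto0$. The class of words we use is symmetric in $1$ and $\st$, and the substitution exchanges the roles of these two letters. For this reason a single formula, \eqref{eq:step}, replaces the three operations, the intermediate patterns and the case analysis.

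The dynamics of these words is simple enough to be solved, which gives a more precise statement.

\begin{theorem}
\label{thm:denominator}
For every even $n\geq 2$ there is a polynomial $h_n(t)$ such that
$$f_n(t)=\frac{h_n(t)}{\big(1-(-1)^{n/2}t^2\big)\prod_{k=1}^{\lfloor n/4\rfloor}\big(1-t^{2(n-3k)}\big)}.$$
\end{theorem}

This formula is derived in \cite[Section 7]{Ada} under the assumption of the necklace conjecture \cite[Conjecture 7.4]{Ada}. We prove that conjecture, and are not aware of an earlier proof. For $n\equiv2\pmod 4$ the formula is the one predicted in \cite[Conjecture 1.4]{Ada}. For $4\mid n$ that prediction omits the factor with $k=n/4$, which we do not remove.

Section \ref{sect:prereq} sets up the calculus of words and Section \ref{sect:words} contains the key step. After an example in Section \ref{sect:example} we conclude the proof of Theorem \ref{thm:main} in Section \ref{sect:proof}. Section \ref{sect:walls} is needed only for Theorem \ref{thm:denominator}. The homotopy equivalences for narrow grids in the first part of \cite{Ada} are a separate subject and are not discussed here.

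\section{Prerequisites on the transfer operator}
\label{sect:prereq}

Fix an even $n\geq2$ and label the vertices of $C_n$ by $\zet/n$. Let $\nicei$ be the family of independent sets of $C_n$. The usual transfer operator (cf.\ \cite{Fen}) acts on functions $g:\nicei\to\mathbb{Q}$ by
$$(Tg)(A)=\sum_{B\in\nicei,\ B\cap A=\emptyset}(-1)^{|B|}g(B).$$
Let $\delta$ be the function equal to $1$ at $\emptyset$ and to $0$ elsewhere, so that $T\delta$ is the constant $1$. An independent set of $P_m\times C_n$ is a sequence of $m$ members of $\nicei$ in which consecutive terms are disjoint. Hence
\begin{equation}
\label{eq:transfer}
Z(P_m\times C_n)=(T^{m+1}\delta)(\emptyset),\qquad m\geq0.
\end{equation}

A \emph{word} is an element of $\{0,1,\st\}^{\zet/n}$. A subset of $\zet/n$ \emph{fits} a word $w$ if it contains every position marked $1$ and no position marked $0$; thus $\st$ is a wildcard. Let $[w]:\nicei\to\{0,1\}$ be the indicator function of the independent sets which fit $w$. For instance $\delta=[00\cdots0]$.

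\begin{lemma}
\label{lem:rules}
The following rules hold.
\begin{itemize}
\item[a)] At any one position, $[\cdots0\cdots]=[\cdots\st\cdots]-[\cdots1\cdots]$.
\item[b)] A $\st$ adjacent to a $1$ can be replaced by $0$ without changing $[w]$.
\item[c)] If no two nonzero letters of $w$ are adjacent then $T[w]=(-1)^p[\rho w]$, where $p$ is the number of $1$s in $w$ and $\rho$ is the substitution $0\mapsto\st$, $\st\mapsto1$, $1\mapsto0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part a) is clear, and b) holds because $[w]$ is only evaluated on independent sets. In c) every set which fits $w$ is independent, so the sum defining $(T[w])(A)$ is a product over positions. Let $a_i=1$ if $i\in A$ and $a_i=0$ otherwise. Position $i$ contributes the factor $1$ if $w_i=0$, the factor $1-(1-a_i)=a_i$ if $w_i=\st$, and the factor $-(1-a_i)$ if $w_i=1$. The product of these factors is $(-1)^p[\rho w](A)$.
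\end{proof}

These rules are a linear form of the standard splitting and matching steps for independent sets, as used in \cite{BLN,Ada}.

\section{Even circumference: Regular words}
\label{sect:words}

A \emph{$1$-cluster} is a string $1010\cdots1$ and a \emph{$\st$-cluster} is a string $\st0\st0\cdots\st$. In both cases a single letter is allowed.

\begin{definition}
For $k\geq1$ let $R_k$ be the set of words which, read around the cycle, consist of $k$ $1$-clusters alternating with $k$ $\st$-clusters, with one or two zeros between each cluster and the next. Let $R_0$ consist of $(10)^{n/2}$, $(\st0)^{n/2}$ and their rotations. The words in these sets are called \emph{regular}.
\end{definition}

The clusters are determined by the word, and $R_k$ is empty for $k>n/4$. Let $W_k$ be the linear span of the functions $[w]$ with $w\in R_0\cup\cdots\cup R_k$, and put $W_{-1}=0$.

\begin{proposition}
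\label{prop:key}
For every $k\geq0$ there is a permutation $\pi$ of $R_k$ such that
$$T[w]\equiv\pm[\pi w]\pmod{W_{k-1}}\qquad\text{for all }w\in R_k.$$
\end{proposition}
\begin{proof}
For $k=0$, rules c) and b) give
\begin{equation}
\label{eq:zero}
T[(\st0)^{n/2}]=[(10)^{n/2}],\qquad T[(10)^{n/2}]=(-1)^{n/2}[(0\st)^{n/2}],
\end{equation}
and likewise for the rotated words.

Let $k\geq1$. Starting from a suitable position, write
$$w=s_1\,0\,u_1\,0\ s_2\,0\,u_2\,0\ \cdots\ s_k\,0\,u_k\,0.$$
Here the $s_i$ are the $\st$-clusters and each $u_i$ is a $1$-cluster with an optional extra zero at each end. In other words, $u_i$ is an alternating string of $0$s and $1$s which contains a $1$. Apply rule c). Every zero outside the $u_i$ is adjacent to a $\st$, so it becomes a $\st$ adjacent to a $1$, and rule b) turns it back into a zero. Therefore
\begin{equation}
\label{eq:step}
T[w]=\pm[\,s_1'\,0\,u_1'\,0\ s_2'\,0\,u_2'\,0\ \cdots\ s_k'\,0\,u_k'\,0\,],
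\end{equation}
where $s_i'$ is the $1$-cluster occupying the place of $s_i$, and $u_i'=\rho u_i$ is an alternating string of $\st$s and $0$s.

Unless $u_i$ is the single letter $1$, the string $u_i'$ contains a $\st$, so it is a $\st$-cluster with an optional extra zero at each end. If $u_i=1$ then $u_i'=0$, and we expand this letter into $\st$ and $1$ by rule a). Choosing $\st$ in all these places gives a word of $R_k$, which we call $\pi w$. Choosing $1$ in some place fuses the $1$-clusters on its two sides. Hence the terms in which $1$ is chosen $r\geq1$ times belong to $R_{k-r}$ (for $r=k$ we get a rotation of $(10)^{n/2}$). This proves the congruence.

The $1$-clusters of $\pi w$ determine the $s_i$ and their positions. The $u_i$ can then be recovered too: those of length one equal $1$, and the others were changed by the invertible substitution $\rho$. So $\pi$ is injective, and hence a permutation.
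\end{proof}

\section{An example: circumference $6$}
\label{sect:example}

Write $\overline{g}$ for the average of a function $g$ over the rotations of $C_n$. Averaging commutes with $T$ and fixes $\delta$. For $n=6$ there are five regular words up to rotation, two in $R_0$ and three in $R_1$. Put
$$a=\overline{[\st0\st0\st0]},\quad b=\overline{[101010]},\qquad c=\overline{[\st0\st010]},\quad d=\overline{[\st01010]},\quad e=\overline{[\st00100]}.$$
Rule a) is needed only for the third of them:
$$T[\st0\st010]=-[1\st1\st0\st]=-[101000]=-[1010\st0]+[101010].$$
Altogether
$$Ta=b,\quad Tb=-a,\qquad Tc=-d+b,\quad Td=e,\quad Te=-c.$$
Expanding $[000000]$ at the even positions gives $\delta=a-3c+3d-b$. At $\emptyset$ the function $a$ equals $1$ and the other four vanish. Now \eqref{eq:transfer} yields
$$f_6(t)=\frac{1+2t+2t^3+t^4}{(1+t^2)(1-t^3)},$$
in agreement with \cite[Table 2]{Ada}.

\section{Proof of Theorem \ref{thm:main}}
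\label{sect:proof}

Let $K=\lfloor n/4\rfloor$. Expand $\delta=[00\cdots0]$ by rule a) at all even positions. Each resulting word has zeros exactly at the odd positions, so it is regular. Thus $\delta\in W_K$.

By Proposition \ref{prop:key} the operator $T$ preserves every $W_k$. Choose $M\geq1$ such that $\pi^M$ is the identity on each of $R_0,\ldots,R_K$. For $w\in R_k$ we have $T^M[w]\equiv\pm[w]$, and so $T^{2M}[w]\equiv[w]$, modulo $W_{k-1}$. Hence $1-T^{2M}$ maps $W_k$ into $W_{k-1}$, and
$$(1-T^{2M})^{K+1}\delta=0.$$
By \eqref{eq:transfer} the numbers $Z(P_m\times C_n)$ satisfy the corresponding linear recurrence in $m$. That is, $(1-t^{2M})^{K+1}f_n(t)$ is a polynomial. \qed

\section{Walls}
\label{sect:walls}

To make the denominator explicit we need the period of $\pi$ up to rotation. We find it by following the boundaries between clusters. The coordinates $x_j$ below come from the classical device of shrinking hard rods on a line to points (cf.\ \cite{Tonks}).

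\begin{proposition}
\label{prop:period}
If $k\geq1$ and $w\in R_k$ then $\pi^{n-3k}w$ is a rotation of $w$.
\end{proposition}
\begin{proof}
Unroll $w$ to an $n$-periodic word indexed by $\zet$. A \emph{wall} is the string which runs from the last letter of a cluster to the first letter of the next one. Its \emph{position} is its midpoint. There are four types of walls. We assign the \emph{velocity} $\frac12$ to $100\st$ and $\st01$, and the velocity $-\frac12$ to their mirror images $\st001$ and $10\st$. Number the walls from left to right by $j\in\zet$, and let $c_j$ and $v_j$ be their positions and velocities.

Each cluster of $w$ gives rise to one cluster of $\pi w$, so the walls of $\pi w$ inherit the numbering. By the construction of $\pi$, the $\st$ of a wall turns into the $1$ of the new wall, and the number of zeros in the wall switches between one and two. Thus $c_j$ changes to $c_j+v_j$ and $v_j$ stays the same. The only exception is the case $u_i=1$, in which $\st010\st$ becomes $10\st01$. There two walls at distance $2$ keep their positions and exchange their velocities.

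Put $L=n-3k$ and
$$x_j=c_j-\tfrac32j,\qquad X(w)=\{(x_j,v_j):j\in\zet\}.$$
The $x_j$ are strictly increasing because $c_{j+1}-c_j\geq2$. The set $X(w)$ is invariant under translation of $x$ by $L$, because $c_{j+2k}=c_j+n$ and $v_{j+2k}=v_j$. In the exceptional case we have $x_{j+1}=x_j+\frac12$, $v_j=\frac12$ and $v_{j+1}=-\frac12$. Exchanging these two velocities has the same effect on the set $X(w)$ as moving each of the two points by its own velocity. So in all cases
$$X(\pi w)=\{(x+v,v):(x,v)\in X(w)\}.$$
After $L$ steps the points have moved by $\pm L/2$, and by periodicity $X(\pi^Lw)$ is the translate of $X(w)$ by $L/2$. Consequently, up to a shift of the numbering, $w$ and $\pi^Lw$ have the same velocities $v_j$ and the same distances $c_{j+1}-c_j$.

Suppose that some two consecutive walls have opposite velocities. Then they contain the same number of zeros. Clusters have odd length, so the distance between these walls is even if that number is one and odd if it is two. The distances and velocities therefore determine the types of these two walls. This tells us which clusters are $1$-clusters, and so determines the types of all walls and the lengths of all clusters. Hence $\pi^Lw$ is a rotation of $w$.

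If all velocities are equal then the exception never occurs, and $\pi^2$ rotates $w$ by one place. In this case the walls contain alternately one and two zeros. The $2k$ clusters then have total length $n-3k=L$, so $L$ is even. Again $\pi^Lw$ is a rotation of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:denominator}]
Let $\overline{W}_k$ be the image of $W_k$ under averaging over rotations. These spaces are preserved by $T$, and $\delta\in\overline{W}_K$. By \eqref{eq:zero} the operator $1-(-1)^{n/2}T^2$ vanishes on $\overline{W}_0$. For $k\geq1$ and $w\in R_k$, Propositions \ref{prop:key} and \ref{prop:period} give $T^{n-3k}\overline{[w]}\equiv\pm\overline{[w]}$ modulo $\overline{W}_{k-1}$. So $1-T^{2(n-3k)}$ maps $\overline{W}_k$ into $\overline{W}_{k-1}$. The product of all these operators annihilates $\delta$, and we finish as in Section \ref{sect:proof}.
\end{proof}

\begin{remark}
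Proposition \ref{prop:period} proves \cite[Conjecture 7.4]{Ada}, which states that $n-3k$ applications of the necklace transformation return every $(k,n)$-necklace to itself, up to isometry. To see this, view the letters of $w\in R_k$ as unit arcs of a circle. Place a stone at each end of every $1$-cluster, with a vector pointing away from the cluster and spanning the adjacent one or two zeros. The distance conditions in the definition of a $(k,n)$-necklace say precisely that all clusters have odd positive length, so we obtain exactly the $(k,n)$-necklaces. The step JUMP moves the stones to the ends of the $\st$-clusters, which become the $1$-clusters of $\pi w$. The step TURN reverses the vectors and switches the number of zeros, and FIX is the exceptional case $u_i=1$. Thus the necklace transformation is $\pi$.
\end{remark}

\end{document}
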